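\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{parg}[thm]{}

\newcommand{\w}{\widetilde}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ngt}{\operatorname{neg}}

\title[Bundles with toric fiber]{On the characteristic classes of bundles with toric fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
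Let $X$ be a smooth, complex, projective toric variety of dimension $n$, and let $G$ be the identity component of its automorphism group. By a \emph{toric bundle} we mean a fiber bundle $\pi\colon E\to B$ with fiber $X$ and structure group $G$, over a connected CW complex. We write $T_\pi$ for its vertical tangent bundle. Cohomology has rational coefficients, unless stated otherwise.

If $X=\pr^n$, the Grothendieck relation shows that the $H^*(B)$-algebra $H^*(E)$ determines all rational characteristic classes of the underlying principal $G$-bundle. For other toric fibers this can fail, in arbitrarily high degree (see \ref{nonfano}). The problem is then to decide which classes are still determined, and above all whether the Chern classes of $T_\pi$ are.

Some classes are visibly determined. Fix an ample class $\omega\in H^2(X)$. Every $\lambda\in H^2(X)$ has a canonical extension $\w\lambda\in H^2(E)$, normalized by $\pi_*(\w\lambda\,\w\omega^n)=0$ (see \ref{ext}). We call \emph{moment classes} the fiber integrals
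$$\mu(\lambda_1,\dotsc,\lambda_k):=\pi_*(\w\lambda_1\cdots\w\lambda_k)\in H^{2(k-n)}(B),\qquad k>n.$$
They come from the classifying space $B\cH$, where $\cH$ is the monoid of self-maps of $X$ homotopic to the identity.

Classes of this kind were used by Reznikov \cite{Rez} and by K\k{e}dra and McDuff \cite{KM} to study when a compact group of symmetries injects, in rational homotopy, into the group of Hamiltonian diffeomorphisms. They proved injectivity for projective spaces and for flag manifolds respectively. Toric bundles over $S^2$ were studied by McDuff and Tolman \cite{MT1,McD,MT2}. In their language, the circle action defining the bundle is \emph{mass linear} when $H^*(E)$ is the algebra of the product, and \emph{fully mass linear} when the Chern classes are also those of the product. They asked whether the two notions agree, and showed that they do for $n\leq 4$.

Here we treat an arbitrary base, and classes of all degrees. Our main result is that Grothendieck's way of reading Chern classes from the ring structure works for every toric fiber.
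\begin{thm}\label{main}
Let $X$ be a smooth projective toric variety. For every $j$ there is a polynomial in the classes $\w\lambda$ and in the moment classes, with rational coefficients depending only on $X$ and $\omega$, which is equal to $c_j(T_\pi)$ for every toric bundle $\pi\colon E\to B$ with fiber $X$.
\end{thm}
\begin{corollary}\label{inv}
Let $\pi\colon E\to B$ and $\pi'\colon E'\to B$ be toric bundles with fiber $X$. Let $\Phi\colon H^*(E')\to H^*(E)$ be an isomorphism of graded $H^*(B)$-algebras inducing the identity on $H^*(X)$. Then $\Phi(c(T_{\pi'}))=c(T_\pi)$. The same holds with real coefficients.
\end{corollary}
Thus the rational Chern classes of $T_\pi$ are preserved by every fiber homotopy equivalence which is the identity on $H^*(X)$. Moreover all the tautological classes $\pi_*(c_{j_1}(T_\pi)\cdots c_{j_s}(T_\pi))$ come from $B\cH$. Some condition on the fiber is clearly needed: take for $B$ a point, and for $\Phi$ the complex conjugation of $\pr^1$.

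When the fiber is Fano nothing is lost, and the injectivity problem has a positive answer in all degrees.
\begin{thm}\label{fano}
Let $X$ be a smooth toric Fano variety. Then the moment classes generate $H^*(BG)$. Hence $H^*(B\cH)\to H^*(BG)$ is surjective, and
$$\pi_k(G)\otimes\Q\longrightarrow\pi_k(\cH)\otimes\Q$$
is injective for every $k\geq 1$.
\end{thm}
In particular, a maximal compact subgroup of $G$ injects in rational homotopy into the diffeomorphism group of $X$, and into the Hamiltonian group of any invariant K\"ahler form.

\medskip

The proof has two parts. In section \ref{prel} we show that the Todd class of $T_\pi$ is a polynomial as in Th.~\ref{main}. It follows that the equivariant Euler characteristic of every line bundle, suitably linearized, lies in the ring generated by the moment classes. This says nothing about the components $\ch_3(T_\pi),\ch_5(T_\pi),\dotsc$, on which the Todd class does not depend.

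To reach them we run a minimal model program (MMP) with scaling for the fiber. This is done in section \ref{walls}, in combinatorial terms. At each step the Euler characteristics of the old and the new model agree on a strip of the Picard group. Since the step is $K$-negative, the strip is just wide enough to reconstruct the new function from the old one. In section \ref{descent} we use this to carry the ring of moment classes through the MMP, and to recover the tangent bundle along each exceptional locus. The three statements above are proved in section \ref{proofs}, and section \ref{last} contains applications and examples.

\subsection*{Notations}
Our reference for toric varieties is \cite{CLS}. We denote by $T\subset G$ the compact torus and by $I$ the set of rays of the fan. We identify a cone with the set $\tau\subseteq I$ of its rays, and $V(\tau)$ is the corresponding invariant subvariety.

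We set $\Lambda:=\operatorname{Pic}(X)=H^2(X,\Z)$. For $i\in I$, the invariant divisor $V(i)$ has class $D_i\in\Lambda$ and equivariant class $x_i\in H^2_T(X)$. By the Euler sequence, the total equivariant Chern class of $X$ is $\prod_i(1+x_i)$.

For $F\subseteq I$ and $a\in\Z^I$ we write
$$D_F:=\sum_{i\in F}D_i,\qquad D(a):=\sum_{i\in I}a_iD_i,\qquad \ngt(a):=\{i\in I\,|\,a_i<0\}.$$
Thus $-K_X=D_I$. Finally, $\cone(F)\subseteq\Lambda_\R$ is the convex cone spanned by the $D_i$ with $i\in F$.

\section{Preliminaries on toric bundles}\label{prel}
\begin{parg}[Canonical extensions]\label{ext}
This construction is standard, see \cite{Bla,KM}. Let $\pi\colon E\to B$ be any fibration with fiber $X$, with trivial monodromy on $H^*(X)$.

In the Serre spectral sequence only $d_3$ can be non-zero on $H^2(X)$. If $\lambda^n\neq 0$, the equality $0=d_3(\lambda^{n+1})=(n+1)\,d_3\lambda\otimes\lambda^n$ gives $d_3\lambda=0$. Such classes span $H^2(X)$, which generates $H^*(X)$. Hence the Leray--Hirsch theorem applies, and every $\lambda\in H^2(X)$ extends to $E$, uniquely up to $H^2(B)$.

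As $\omega^n\neq 0$, exactly one extension $\w\omega$ of $\omega$ has $\pi_*(\w\omega^{n+1})=0$. Then exactly one extension $\w\lambda$ of $\lambda$ has $\pi_*(\w\lambda\,\w\omega^n)=0$. The map $\lambda\mapsto\w\lambda$ is linear and commutes with base change.
\end{parg}

\begin{parg}[The universal case]\label{univ}
Consider the Borel fibration $\pi\colon X_T\to BT$, and let $\cR\subseteq H^*(BT)$ be the subalgebra generated by its moment classes. Write
$$x_i=\w D_i+m_i,\qquad m_i\in H^2(BT).$$
To avoid completions, fix an integer $d\geq n$. Let $S$ be the quotient of $H^*(BT)$ by the classes of degree $>2d$, and let $R\subseteq S$ be the image of $\cR$. Both are finite dimensional local $\Q$-algebras, and an element of $R$ which is invertible in $S$ is invertible in $R$. We set
$$z_i:=e^{-m_i}\in S,\qquad z^a:=\prod_iz_i^{a_i}.$$
For $k\geq 1$, let $\psi^k$ be the ring endomorphism of $S$ which multiplies classes of degree $2j$ by $k^j$. Then $\psi^k(z_i)=z_i^k$, and $\psi^k(R)\subseteq R$ because $R$ is graded.

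Let $A:=H^*_T(X)\otimes_{H^*(BT)}S$. It is a free $S$-module, and it coincides with $H_T^*(X)$ in degrees $\leq 2d$. The pairing defined by $\pi_*\colon A\to S$ is perfect, by Poincar\'e duality on $X$. Let $A^R\subseteq A$ be the $R$-subalgebra generated by the classes $\w\lambda$. It is graded, and $\pi_*(A^R)\subseteq R$ by the definition of $R$.
\end{parg}

\begin{lemma}\label{form}
Let $K$ be a commutative $S$-algebra, and $\varphi\colon K\to S$ an $S$-linear map such that the pairing $(f,g)\mapsto\varphi(fg)$ is perfect. Let $K^R\subseteq K$ be an $R$-subalgebra with $\varphi(K^R)\subseteq R$, which contains an $S$-basis $u_1,\dotsc,u_s$ of $K$. Then
$$K^R=\bigoplus_jRu_j=\{f\in K\,|\,\varphi(fu_j)\in R\text{ for every }j\}.$$
\end{lemma}
\begin{proof}
The second set is contained in the first, and the first in the third. The matrix $(\varphi(u_iu_j))$ has entries in $R$ and is invertible over $S$, hence over $R$. So the third set is contained in the second.
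\end{proof}

\begin{lemma}\label{todd}
The equivariant Todd class $\Td\in A$ of $X$ belongs to $A^R$.
\end{lemma}
\begin{proof}
Let $\tau$ be a cone of the fan. The sheaf $\cO_{V(\tau)}$ has equivariant Chern character $\prod_{i\in\tau}(1-e^{-x_i})$, and its cohomology consists of the constants. The equivariant Riemann--Roch theorem gives
$$\pi_*\Bigl(\Td\cdot\prod_{i\in\tau}(1-e^{-x_i})\Bigr)=1.$$
By inclusion and exclusion, $\pi_*(\Td\cdot\prod_{i\in\tau}e^{-x_i})=0$ if $\tau\neq\emptyset$. Since $e^{-x_i}=z_ie^{-\w D_i}$, we see that $\pi_*(\Td\cdot e^{-\w D_\tau})$ is $0$ for $\tau\neq\emptyset$, and $1$ for $\tau=\emptyset$.

In $H^*(X)$, the lowest term of $\prod_{i\in\tau}(1-e^{-D_i})$ is the class of $V(\tau)$. Therefore the classes $e^{-D_\tau}$ span $H^*(X)$, and some of the elements $e^{-\w D_\tau}\in A^R$ form an $S$-basis of $A$. Now apply Lemma \ref{form}.
\end{proof}

\begin{parg}[Euler characteristics]\label{RR}
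For $N\subseteq I$ set $c(N):=\sum_\tau(-1)^{|\tau|}$, where $\tau$ runs over the cones of the fan contained in $N$. We claim that for every $\lambda\in\Lambda$
\begin{equation}\label{eqRR}
\pi_*\bigl(\Td\cdot e^{\w\lambda}\bigr)=\sum_{a\in\Z^I,\ D(a)=\lambda}c(\ngt a)\,z^a.
\end{equation}
Indeed, choose $b\in\Z^I$ with $D(b)=\lambda$. The weights of the cohomology of $\cO_X(\sum b_iV(i))$ are indexed by the $a\in\Z^I$ with $D(a)=\lambda$. The weight indexed by $a$ has first Chern class $\sum(b_i-a_i)x_i=\sum(b_i-a_i)m_i$. It has multiplicity $c(\ngt a)$ in the Euler characteristic, by \cite[Th.~9.1.3]{CLS}. As $\sum b_ix_i=\w\lambda+\sum b_im_i$, Riemann--Roch gives \eqref{eqRR}.

By Lemma \ref{todd}, the element \eqref{eqRR} belongs to $R$.
\end{parg}

\section{Euler characteristics along a $K$-negative MMP}\label{walls}
The models in a toric MMP \cite{Reid}, and the bases of their exceptional loci, are best regarded as toric stacks. We only need their Grothendieck rings and Euler characteristics, and we define these directly.

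In substance the results of this section are known. See \cite{SV,BV} for the wall crossing formula, \cite{BH} for the Grothendieck ring, and \cite{Kaw,HL,BFK} for the strips, or windows, which underlie Lemma \ref{perfect}. We include proofs in the form that we need.

\begin{parg}[Configurations]\label{conf}
In this section and the next one, $\Lambda$ is any lattice. A \emph{configuration} is a finite family $(D_i)_{i\in I}$ in $\Lambda$ which spans $\Lambda_\R$ and lies in an open half-space, together with units $z_i\in S$ such that $\psi^k(z_i)=z_i^k$ for all $k$.

A \emph{wall} is a linear hyperplane of $\Lambda_\R$ spanned by some of the $D_i$. A \emph{region} is a connected component of the complement of the walls, and $\eta\in\Lambda_\R$ is \emph{general} if it lies in a region.

Let $\eta$ be general. We say that $\tau\subseteq I$ is a \emph{face} for $\eta$ if $\eta\in\cone(I\smallsetminus\tau)$; this depends only on the region of $\eta$. For $N\subseteq I$ and $\lambda\in\Lambda$, set
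$$c_\eta(N):=\sum_{\tau\subseteq N,\ \tau\text{ a face}}(-1)^{|\tau|},\qquad
\chi_\eta(\lambda):=\sum_{D(a)=\lambda}c_\eta(\ngt a)\,z^a\in S.$$
The last sum is finite, as we check in \ref{formula}.

Let $S[\Lambda]$ be the group algebra, with basis the \emph{monomials} $e^\lambda$. We view $\chi_\eta$ as an $S$-linear form on it. Set
$$y_i:=z_ie^{-D_i},\qquad f_F:=\prod_{i\in F}(1-y_i).$$
Let $J_\eta\subseteq S[\Lambda]$ be the ideal generated by the $f_F$ such that $F$ is not a face, and let $K_\eta:=S[\Lambda]/J_\eta$.

There are two \emph{trivial cases}. If $\eta\notin\cone(I)$ there are no faces, so $\chi_\eta=0$ and $K_\eta=0$. If $\Lambda=0$, then $I=\emptyset$, $K_\eta=S$ and $\chi_\eta(0)=1$.

For the configuration of $X$, with $\eta$ ample, the faces are the cones of the fan \cite[Ch.~14, 15]{CLS}. So in this case $\chi_\eta(\lambda)$ is the element \eqref{eqRR}.
\end{parg}

\begin{parg}[Crossing a wall]\label{cross}
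Let $\eta_0$ be a point lying on exactly one wall, and let $\eta,\eta'$ be nearby points on the two sides of it. Let $\beta\colon\Lambda\to\Z$ be the surjective linear form which vanishes on the wall and has $\beta(\eta)>0$. Split $I=I_+\sqcup I_0\sqcup I_-$ according to the sign of $\beta(D_i)$, and set
$$p:=\beta(D_{I_+}),\qquad q:=-\beta(D_{I_-}),\qquad f_\pm:=f_{I_\pm}.$$
The crossing is \emph{$K$-negative} if $\beta(D_I)>0$, that is, if $p\geq q+1$.

The vectors $(D_i)_{i\in I_0}$ form a configuration in $\Lambda_0:=\ker\beta$, and $\eta_0$ is general for it. We write $c,\chi,J,K$ for the objects attached to $\eta$. We add a prime for those attached to $\eta'$, and an index $0$ for those attached to $\eta_0$ in this smaller configuration.

Let $\tau\subseteq I$. There are two possibilities.
\begin{enumerate}[$(a)$]
\item \emph{$\tau\cap I_0$ is a face for $\eta_0$.} Then $\cone(I_0\smallsetminus\tau)$ is a neighborhood of $\eta_0$ in the wall. So $\tau$ is a face for $\eta$ if and only if $I_+\not\subseteq\tau$, and a face for $\eta'$ if and only if $I_-\not\subseteq\tau$.
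\item \emph{$\tau\cap I_0$ is not a face for $\eta_0$.} A boundary point of $\cone(I\smallsetminus\tau)$ lies in $\cone(F)$, for some $F\subseteq I\smallsetminus\tau$ which does not span $\Lambda_\R$. For the point $\eta_0$ this would force $F\subseteq I_0$, as $\eta_0$ is on only one wall. Hence $\eta_0$ is not a boundary point, and $\cone(I\smallsetminus\tau)$ contains either all or none of $\eta,\eta_0,\eta'$.
\end{enumerate}
Only case $(a)$ contributes to $c-c'$. Summing over $\tau\subseteq N$, we obtain
\begin{equation}\label{jump}
c(N)-c'(N)=\begin{cases}
(-1)^{|I_-|}\,c_0(N\cap I_0)&\text{if }N\smallsetminus I_0=I_-,\\
-(-1)^{|I_+|}\,c_0(N\cap I_0)&\text{if }N\smallsetminus I_0=I_+,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Let $J_*\subseteq S[\Lambda]$ be the ideal generated by the $f_F$ such that $\eta_0\notin\cone(I\smallsetminus F)$. Then
\begin{equation}\label{ideals}
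J=J_*+(f_+),\qquad J'=J_*+(f_-),\qquad f_-J_0\subseteq J_*\subseteq J_0S[\Lambda].
\end{equation}
The two equalities follow from $(a)$ and $(b)$, and the last inclusion is clear. For the remaining one, note that a non-negative combination of the $D_i$ with $i\notin I_-$ can equal $\eta_0$ only if it involves no index of $I_+$.
\end{parg}

\begin{parg}[The MMP]\label{mmp}
Let $\Lambda\neq 0$, let $\eta$ be general, and consider the half-line
$$\eta-sD_I,\qquad s\geq 0.$$
After moving $\eta$ slightly inside its region, this half-line meets the walls one at a time. Every crossing is $K$-negative, and for large $s$ we are outside $\cone(I)$. For the configuration of $X$ and $\eta$ ample, this is the MMP with scaling of $\eta$.

Therefore a statement about all configurations and all general points holds as soon as:
\begin{enumerate}[$\bullet$]
\item it holds in the two trivial cases;
\item at a $K$-negative crossing, it holds for $\eta$ whenever it holds for $\eta'$ and for $\eta_0$.
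\end{enumerate}
This is an induction on the rank of $\Lambda$, and then on the number of remaining crossings. We call it \emph{induction along the MMP}.
\end{parg}

\begin{parg}[The wall crossing formula]\label{formula}
Keep the notation of \ref{cross}, and fix $\lambda\in\Lambda$. In each of the first two cases of \eqref{jump}, with $N=\ngt a$, the numbers $a_i\beta(D_i)$ all have the same sign, in the weak sense. So the equation $\beta(D(a))=\beta(\lambda)$ leaves finitely many choices for $(a_i)_{i\notin I_0}$. By induction along the MMP, the sum defining $\chi_\eta(\lambda)$ is finite.

Give degree $\beta(\lambda)$ to the monomial $e^\lambda$, and fix a monomial $t$ of degree one. Then $S[\Lambda]=S[\Lambda_0][t^{\pm1}]$. We write $[g]_0$ for the part of degree zero of $g$, and $V[k,l]$ for the $S$-span of the monomials with degree between $k$ and $l$. We have
$$f_+\in V[-p,0],\qquad f_-\in V[0,q],\qquad [f_\pm]_0=1,$$
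and the two extreme coefficients of $f_\pm$ are units of $S[\Lambda_0]$.

The expansions of $1/(f_+f_-)$ in descending and in ascending powers of $t$ are
$$F_\downarrow=(-1)^{|I_-|}\sum_{\ngt a=I_-}y^a,\qquad F_\uparrow=(-1)^{|I_+|}\sum_{\ngt a=I_+}y^a,$$
where $a$ runs over $\Z^{I_+\cup I_-}$. Thus \eqref{jump} says that for every $g\in S[\Lambda]$
\begin{equation}\label{wc}
\chi(g)-\chi'(g)=\chi_0\bigl([gF_\downarrow]_0-[gF_\uparrow]_0\bigr).
\end{equation}
The terms of $F_\downarrow$ have degree $\leq -q$, and those of $F_\uparrow$ have degree $\geq p$. Hence
\begin{equation}\label{strip}
\chi=\chi'\quad\text{on }V[1-p,\,q-1].
\end{equation}
\end{parg}

\begin{lemma}\label{basic}
Let $\eta$ be general.
\begin{enumerate}[$(i)$]
\item The form $\chi_\eta$ vanishes on $J_\eta$.
\item If $\eta\in\cone(I)$, and $\lambda\in\Lambda$ is in the closure of the region of $\eta$, then $\chi_\eta(\lambda)$ is equal to
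$$h(\lambda):=\sum_{a\in\Z_{\geq0}^I,\ D(a)=\lambda}z^a.$$
In particular $\chi_\eta(0)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ Suppose that $F$ is not a face, and write $1_U\in\Z^I$ for the characteristic vector of $U\subseteq I$. Then $\chi_\eta(f_Fe^\lambda)$ is the sum, over all $a$ with $D(a)=\lambda$, of
$$z^a\sum_{U\subseteq F}(-1)^{|U|}c_\eta\bigl(\ngt(a-1_U)\bigr).$$
If $a_i\neq 0$ for some $i\in F$, the terms cancel in pairs. Otherwise $\ngt(a-1_U)=\ngt(a)\sqcup U$. Then a face $\tau$ contributes a multiple of $\sum_{\tau\cap F\subseteq U\subseteq F}(-1)^{|U|}$, which is zero because $F\not\subseteq\tau$.

$(ii)$ We have $c_\eta(\emptyset)=1$. So let $D(a)=\lambda$, with $a_j<0$ for some $j$; we must show that $c_\eta(N)=0$ for $N:=\ngt a$.

After moving $\eta$ inside its region, the half-line $\eta-sD_j$ meets the walls one at a time, and it eventually leaves $\cone(I)$. At each crossing we have $j\in I_+$ and $\beta(\lambda)\geq 0$. The first condition excludes $N\smallsetminus I_0=I_-$, and the second excludes $N\smallsetminus I_0=I_+$. By \eqref{jump} the number $c(N)$ never changes, so it is zero.
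\end{proof}

\begin{parg}[Monomial bases]\label{bases}
Consider a $K$-negative crossing. Dividing by $f_+$, we see that $K$ is spanned by the monomials whose degrees lie in any given set of $p$ consecutive integers. If $K$ is free of finite rank, some of these monomials form a basis, because $S$ is local. The same holds for $K'$, with $q$ in place of $p$. In particular $K'=0$ if $q=0$.
\end{parg}

\begin{lemma}\label{perfect}
For every general $\eta$, the $S$-module $K_\eta$ is free of finite rank, and the pairing $(f,g)\mapsto\chi_\eta(fg)$ on $K_\eta$ is perfect.
\end{lemma}
\begin{proof}
We use induction along the MMP. Consider a $K$-negative crossing, and assume the statement for $K'$ and $K_0$. Choose a basis $(w_l)$ of $K_0$, represented in $S[\Lambda_0]$. Choose also two monomial bases of $K'$: one, $(u_i)$, in $V[0,q-1]$, and the other, $(u'_j)$, in $V[1-p,q-p]$. We claim that $K$ is spanned by
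\begin{equation}\label{family}
u_i,\qquad f_-t^kw_l\quad(0\leq k<p-q).
\end{equation}
Indeed $K$ is spanned by
$$V[0,p-1]=V[0,q-1]+f_-V[0,p-q-1].$$
Since $f_-J_0\subseteq J$, the elements $f_-t^kw_l$ span the second summand modulo $J$. For the first summand, it is enough to show that every $g\in J'\cap V[0,q-1]$ lies in $J$.

By \eqref{ideals} we can write $g=g_*+f_-g_1$ with $g_*\in J_*$, and then $g=f_-g_1$ in $K_0[t^{\pm1}]$. In this ring, the highest and lowest degrees of a non-zero multiple of $f_-$ differ by at least $q$, and $f_-$ is not a zero divisor. Hence $g_1\in J_0S[\Lambda]$, and $g\in J_*\subseteq J$. The claim follows.

Since $f_-\in J'$, formula \eqref{wc} gives
\begin{equation}\label{exc}
\chi(f_-g)=\chi_0([g]_0)\qquad\text{for }g\in V[1-p,0].
\end{equation}
Pair the family \eqref{family} with the family formed by the $u'_j$ and the $t^{-k'}w_{l'}$, where $0\leq k'<p-q$. By \eqref{strip} and \eqref{exc},
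$$\chi(u_iu'_j)=\chi'(u_iu'_j),\qquad \chi(f_-t^kw_lu'_j)=0,$$
while $\chi(f_-t^{k-k'}w_lw_{l'})$ is $0$ for $k<k'$, and $\chi_0(w_lw_{l'})$ for $k=k'$. So the matrix of the pairing is block triangular, with invertible diagonal blocks. Hence \eqref{family} is a basis of $K$, and the pairing is perfect.
\end{proof}

\section{Following the subring $R$ along the MMP}\label{descent}
We say that $\chi_\eta$ is \emph{defined over $R$} if $\chi_\eta(\lambda)\in R$ for every $\lambda\in\Lambda$. The units $z_i$ need not belong to $R$. When $\chi_\eta$ is defined over $R$, Lemma \ref{form} applies to the image $K_\eta^R$ of $R[\Lambda]$ in $K_\eta$, and to any monomial basis.

The next statement depends on the exact inequality $p\geq q+1$. It is a version of the classical fact that a linear recurrence of order $q$ can be recovered from $2q$ consecutive terms, by inverting a Hankel matrix.
\begin{proposition}\label{step}
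At a $K$-negative crossing, if $\chi$ is defined over $R$, then so is $\chi'$.
\end{proposition}
\begin{proof}
We may assume that $K'\neq 0$, so that $q\geq 1$. Choose two monomial bases of $K'$: one, $(u_i)$, in $V[-q,-1]$, and the other, $(u'_j)$, in $V[0,q-1]$.

Let $\nu\in\Lambda$ with $\beta(\nu)\in\{0,1\}$. Then $e^\nu u_iu'_j\in V[-q,q-1]$. Since $-q\geq 1-p$, it follows from \eqref{strip} that the matrix
$$\Gamma_\nu:=\bigl(\chi'(e^\nu u_iu'_j)\bigr)$$
has entries in $R$. By Lemma \ref{perfect} it is invertible over $S$, hence over $R$.

Multiplication by $e^\nu$ has matrix $\Gamma_\nu\Gamma_0^{-1}$ in the basis $(u_i)$. As these elements $\nu$ generate $\Lambda$, the $R$-module $\bigoplus_iRu_i\subseteq K'$ is stable under multiplication by every monomial. It contains the monomial $u_1$, so it contains all of them. Finally $\chi'(u_i)=\chi(u_i)\in R$, again by \eqref{strip}.
\end{proof}

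\begin{thm}\label{tangent}
Let $\eta$ be general, and suppose that $\chi_\eta$ is defined over $R$. Set $Y:=\sum_{i\in I}y_i$. Then $\chi_\eta(Ye^\lambda)\in R$ for every $\lambda\in\Lambda$. Equivalently, the class of $Y$ belongs to $K_\eta^R$.
\end{thm}
\begin{proof}
The equivalence is Lemma \ref{form}. We use induction along the MMP, the trivial cases being clear. Consider a $K$-negative crossing, with $\chi$ defined over $R$.

By Prop.~\ref{step} the form $\chi'$ is defined over $R$, so $\chi'(Ye^\lambda)\in R$ by induction. Set $W:=\chi-\chi'$. Then $W(R[\Lambda])\subseteq R$, and we have to show that $W(Ye^\lambda)\in R$.

If $\eta_0\notin\cone(I_0)$, then $W=0$. So assume that $\eta_0\in\cone(I_0)$. Write $Y=Y_++Y_0+Y_-$, according to the partition of $I$. We will show that each summand has its image in the subring $K_0^R[t^{\pm1}]$ of $K_0[t^{\pm1}]$.

\begin{parg}\label{zero}
We show that $\chi_0$ is defined over $R$, and that $Y_0\in K_0^R$.

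Set $\zeta:=(-1)^{|I_-|}\prod_{i\in I_-}z_i^{-1}$. The leading term of $F_\downarrow$ is $\zeta e^{D_{I_-}}$, so \eqref{wc} gives
$$W\bigl(e^{\nu-D_{I_-}}\bigr)=\zeta\,\chi_0(\nu)\qquad\text{for every }\nu\in\Lambda_0.$$
Taking $\nu=0$, we get $\zeta\in R$ by Lemma \ref{basic}$(ii)$. As $\zeta$ is a unit, $\chi_0$ is defined over $R$. The statement on $Y_0$ now follows by induction.
\end{parg}

\begin{parg}\label{fpm}
We show that the images of $f_+$ and $f_-$ belong to $K_0^R[t^{\pm1}]$.

Choose a monomial basis $(u_i)$ of $K$ in $V[-p,-1]$. By Lemma \ref{form} there are $r_i\in R$ such that
$$g:=1-\sum_ir_iu_i\in J.$$
By \eqref{ideals} we have $g=f_+g_1$ for some $g_1\in K_0[t^{\pm1}]$. Both $g$ and $f_+$ have degrees between $-p$ and $0$, and the extreme coefficients of $f_+$ are units. So $g_1$ has degree zero. Comparing the parts of degree zero gives $g_1=1$. Thus $f_+$ has the same image as $g\in R[\Lambda]$.

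If $q=0$, then $f_-=1$. If $q>0$, we repeat the argument for $f_-$, with a monomial basis of $K'$ in $V[1,q]$. This is possible because $\chi'$ is defined over $R$.
\end{parg}

\begin{parg}\label{adams}
We show that the images of $Y_+$ and $Y_-$ belong to $K_0^R[t^{\pm1}]$.

Extend $\psi^k$ to $S[\Lambda]$ by $\psi^k(e^\lambda):=e^{k\lambda}$. Then $\psi^k(1-y_i)=1-y_i^k$ is a multiple of $1-y_i$. Hence $\psi^k$ acts on $K_0$, and it preserves $K_0^R$. In $K_0[[t^{-1}]]$ we have
$$-\log f_+=\sum_{k\geq1}\frac1k\,\psi^k(Y_+),$$
and this series has coefficients in $K_0^R$ by \ref{fpm}.

Write $Y_+=\sum_{s\geq1}b_st^{-s}$, with $b_s\in K_0$. The coefficient of $t^{-s}$ in the series is $\sum_{k|s}\frac1k\psi^k(b_{s/k})$. By induction on $s$, all the $b_s$ belong to $K_0^R$. The argument for $Y_-$ is the same, in $K_0[[t]]$.
\end{parg}

By \ref{zero} and \ref{adams}, there exists $Y'\in R[\Lambda]$ such that $Y-Y'\in J_0S[\Lambda]$. The form $W$ vanishes on this ideal, by \eqref{wc} and Lemma \ref{basic}$(i)$. Therefore $W(Ye^\lambda)=W(Y'e^\lambda)\in R$.
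\end{proof}

\section{Chern classes, and the Fano case}\label{proofs}
We return to the toric variety $X$ and to the notation of \ref{univ}. For $\alpha\in\Lambda$, set $I_\alpha:=\{i\in I\,|\,D_i=\alpha\}$.

By \cite[\S4]{Cox}, $G$ is a connected linear algebraic group, with Levi subgroup
$$\Bigl(\prod_\alpha\operatorname{GL}(\C^{I_\alpha})\Bigr)\Big/\operatorname{Hom}(\Lambda,\C^*).$$
The complexification of $T$ is a maximal torus, and the Weyl group $\mathfrak W$ is the product of the symmetric groups of the sets $I_\alpha$. As usual, restriction identifies $H^*(BG)$ with $H^*(BT)^{\mathfrak W}$, and $H^*_G(X)$ with $H_T^*(X)^{\mathfrak W}$.

\begin{proof}[Proof of Th.~\ref{main}]
Every toric bundle is pulled back from $X_G\to BG$, and $H_G^*(X)$ injects in $H_T^*(X)$. Since $d\geq n$, it is therefore enough to show that $\prod_i(1+x_i)\in A^R$.

Let $\eta$ be a general ample class. By \ref{RR}, the form $\chi_\eta$ is defined over $R$. The homomorphism $S[\Lambda]\to A$ given by $e^\lambda\mapsto e^{\w\lambda}$ sends $y_i$ to $e^{-x_i}$. So \eqref{eqRR} and Th.~\ref{tangent} give
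$$\pi_*\Bigl(\Td\cdot\Bigl(\sum_ie^{-x_i}\Bigr)\cdot e^{\w\lambda}\Bigr)\in R\qquad\text{for every }\lambda\in\Lambda.$$
Some of the $e^{\w\lambda}$ form a basis of $A$, hence $\Td\cdot\sum_ie^{-x_i}\in A^R$ by Lemma \ref{form}.

By Lemma \ref{todd} we have $\Td\in A^R$, and it is invertible in $A^R$ because $\Td-1$ is nilpotent. Thus $\sum_ie^{-x_i}\in A^R$. Since $A^R$ is graded, it contains all the power sums of the $x_i$, and hence their elementary symmetric functions.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{inv}]
Take homogeneous classes in $H^*(E')$ which restrict to a basis of $H^*(X)$. They form an $H^*(B)$-basis. For degree reasons, $\pi'_*$ sends each of them to its integral on $X$. The same is true for $\pi_*$ and their images under $\Phi$, so $\pi_*\circ\Phi=\pi'_*$.

It follows that $\Phi$ preserves the canonical extensions, and that $E$ and $E'$ have the same moment classes. We conclude by Th.~\ref{main}. Nothing changes with real coefficients.
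\end{proof}

For $\lambda\in\Lambda$, the element $h(\lambda)$ of Lemma \ref{basic} is the equivariant Chern character of $H^0(X,\lambda)$, for the rational linearization given by $\w\lambda$. Our next step is to control it for all adjoint classes, nef or not.
\begin{proposition}\label{adjoint}
Let $\lambda=L+mK_X$, with $L\in\Lambda$ ample and $m\in\Z_{\geq0}$. Then $h(\lambda)\in R$.
\end{proposition}
\begin{proof}
If $\lambda\notin\cone(I)$, then $h(\lambda)=0$. Otherwise $\lambda$ is in the closure of a region contained in $\cone(I)$. Choose $\eta'$ in this region, so close to $\lambda$ that $\eta:=\eta'+mD_I$ is ample. We can also assume that $\eta$ is general, and that the segment from $\eta$ to $\eta'$ meets the walls one at a time.

This segment is part of an MMP, as in \ref{mmp}, and $\chi_\eta$ is defined over $R$. By Prop.~\ref{step}, so is $\chi_{\eta'}$. Finally $h(\lambda)=\chi_{\eta'}(\lambda)$ by Lemma \ref{basic}$(ii)$.
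\end{proof}

On a Fano variety every class is adjoint. This is why all its birational contractions can be reached through $K$-negative steps; see \cite[\S3]{Cas} for arbitrary Fano manifolds.

\begin{proof}[Proof of Th.~\ref{fano}]
For every $\lambda\in\Lambda$, the class $\lambda-mK_X$ is ample when $m$ is large. By Prop.~\ref{adjoint}, the formal series
$$\sum_\lambda h(\lambda)e^\lambda=\prod_{i\in I}\bigl(1-z_ie^{D_i}\bigr)^{-1}$$
has coefficients in $R$. So does its logarithm, which is well defined because the $D_i$ lie in an open half-space.

Set $\sigma_\alpha:=\sum_{i\in I_\alpha}z_i$. For $\lambda\neq 0$, the coefficient of $e^\lambda$ in the logarithm is $\sum\frac1k\psi^k(\sigma_{\lambda/k})$, where the sum is over the $k\geq 1$ such that $\lambda/k\in\Lambda$. By induction on the divisibility of $\alpha$, we get $\sigma_\alpha\in R$ for every $\alpha$. As $R$ is graded and $d$ can be arbitrarily large,
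\begin{equation}\label{power}
\sum_{i\in I_\alpha}m_i^k\in\cR\qquad\text{for all }\alpha\in\Lambda\text{ and }k\geq1.
\end{equation}

The $m_i$ generate $H^*(BT)$, because the $x_i$ span $H^2_T(X)$. The group $\mathfrak W$ permutes the $x_i$. It fixes the classes $\w\lambda$, since they come from $H^2_G(X)$. So it permutes the $m_i$, and $H^*(BT)$ is an equivariant quotient of the polynomial ring on the set $I$. Taking invariants is exact, hence the classes \eqref{power} generate $H^*(BT)^{\mathfrak W}=H^*(BG)$.

Thus the moment classes generate $H^*(BG)$. They come from $B\cH$ by \ref{ext}, so $H^*(B\cH)\to H^*(BG)$ is surjective, and $H_*(BG)\to H_*(B\cH)$ is injective. Rationally $BG$ is a product of Eilenberg--MacLane spaces, so $\pi_*(BG)\otimes\Q$ injects in $H_*(BG)$. This gives the statement on homotopy groups.
\end{proof}

\section{Applications and examples}\label{last}
\begin{parg}[Diffeomorphism types]
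Masuda and Suh \cite{MS} asked whether the integral cohomology ring determines a toric manifold up to diffeomorphism. Fu, Gong, Ivanov and Li \cite{FGIL} have shown that it does not even determine the homotopy type. For bundles we have the following positive statement.

Let $B$ be a simply connected projective manifold, with $\dim B+n\geq 3$. Consider a family of toric bundles over $B$ with fiber $X$, associated with algebraic principal $G$-bundles. Suppose that their integral cohomology rings are isomorphic as $H^*(B,\Z)$-algebras, through maps inducing the identity on the fiber. Then the total spaces have finitely many diffeomorphism types.

Indeed these isomorphisms preserve the rational Pontryagin classes, by Cor.~\ref{inv}. A simply connected compact K\"ahler manifold of complex dimension at least $3$ is determined, up to finitely many diffeomorphism types, by its integral cohomology ring and its rational Pontryagin classes \cite[Th.~12.5]{Sul}.
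\end{parg}

\begin{parg}[Moments of polytopes]
Let $v_i$ be the primitive generators of the rays. For $\kappa\in\R^I$ such that $\sum\kappa_iD_i$ is ample, consider the polytope
$$\Delta_\kappa:=\{u\,|\,\langle u,v_i\rangle\geq-\kappa_i\text{ for every }i\in I\}.$$
Let $\Delta_\kappa^j$ be the union of its faces of codimension $j$, each one with the measure normalized by the lattice.
\end{parg}
\begin{proposition}\label{polytope}
Let $\xi,\xi'$ be one-parameter subgroups of $T$, let $\ell$ be a linear form on $\R^I$, and let $k\geq1$. Suppose that the equalities
$$\int_{\Delta^j_\kappa}\langle u,\xi\rangle^s\,du=\int_{\Delta^j_\kappa}\bigl(\langle u,\xi'\rangle+\ell(\kappa)\bigr)^s\,du\qquad\text{for all }\kappa\text{ and }0\leq s\leq k$$
hold for $j=0$. Then they hold for every $j$.
\end{proposition}
The case $k=1$, $\xi'=0$ is the implication between mass linearity and full mass linearity considered in \cite{McD,MT2}.
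\begin{proof}
Let $E$ and $E'$ be the toric bundles over $B=\pr^k$ defined by $\xi$ and $\xi'$. We use real coefficients. For a suitable generator $\varepsilon$ of $H^2(B)$, the Duistermaat--Heckman formula on the subvarieties $V(\tau)$ gives
$$\pi_*\bigl(c_j(T_\pi)\,e^{\sum\kappa_ix_i}\bigr)=\int_{\Delta_\kappa^j}e^{-\langle u,\xi\rangle\varepsilon}\,du,$$
and similarly for $E'$.

Write $\ell(\kappa)=\sum\ell_i\kappa_i$. Map the polynomial ring over $H^*(B)$ on the set $I$ onto $H^*(E)$ by $i\mapsto x_i$, and onto $H^*(E')$ by $i\mapsto x_i-\ell_i\varepsilon$. The hypothesis says that the two maps have the same composition with integration along the fiber. By Poincar\'e duality along the fiber, they have the same kernel. So they induce an isomorphism as in Cor.~\ref{inv}, and the statement follows from the formula above.
\end{proof}

\begin{parg}[A fiber which is not Fano]\label{nonfano}
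Let $X$ be the projectivization of $\cO^{k}\oplus\cO(1)^{k}\oplus\cO(2)^{k}$ over $\pr^1$. Three vector bundles $V_0,V_1,V_2$ of rank $k$ on $B$ give a toric bundle
$$E=\pr\bigl(V_0\oplus (V_1\boxtimes\cO(1))\oplus (V_2\boxtimes\cO(2))\bigr)\longrightarrow B\times\pr^1\longrightarrow B.$$
By the Grothendieck relation, the algebra $H^*(E)$ depends only on $\ch V_0+\ch V_1+\ch V_2$ and on $\ch V_1+2\ch V_2$.

Take $B=S^{2s}$, with $2\leq s\leq k$, and choose the $V_j$ so that $(\ch_sV_0,\ch_sV_1,\ch_sV_2)$ is a non-zero multiple of $(1,-2,1)$. Then $H^*(E)$ is the algebra of the product, so all moment classes vanish. However the bundle defines a non-zero element of $\pi_{2s}(BG)\otimes\Q$.

So the moment classes do not generate $H^*(BG)$. In particular, Th.~\ref{main} cannot be obtained by recovering the characteristic classes of the principal bundle.
\end{parg}

\begin{parg}[An orbifold fiber]
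Cor.~\ref{inv} fails for the weighted projective line $\pr(1,2)$. Its equivariant cohomology is $\Q[x_1,x_2]/(x_1x_2)$, as an algebra over $\Q[u]$ with $u=x_2-2x_1$.

The involution $x_1\mapsto\frac12x_2$, $x_2\mapsto 2x_1$ sends $u$ to $-u$, and it is the identity on the fiber. So it gives an isomorphism of $\Q[u]$-algebras between the bundles associated with the universal circle bundle and with its inverse. This isomorphism changes the first Chern class $x_1+x_2$ by $-\frac12u$. The step of our proof that fails here is Lemma \ref{todd}.
\end{parg}

\end{document}
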